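\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hydrodynamic limit with long jumps by coupling]{Hydrodynamic limit of the zero-range process with long jumps: a short proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jara's theorem that the attractive zero-range process with long jumps has a nonlinear fractional heat equation as its hydrodynamic limit. The replacement lemma is obtained in one step, by counting annihilations in the basic coupling with a stationary process. No microscopic Dirichlet form, block estimate, moving particle lemma or equivalence of ensembles is used. The energy estimate and uniqueness both follow from one inequality in Fourier variables. For bounded rates, the original statement omits a domination hypothesis which its proof uses; we determine exactly when this hypothesis can be dropped.
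\end{abstract}

\maketitle

\section{Introduction}

The zero-range process is one of the basic models in which a nonlinear evolution equation can be derived from a microscopic dynamics. Suppose that particles on $\bb Z^d$ make symmetric jumps of size $z$ at a rate of order $|z|^{-d-\alpha}$, $0<\alpha<2$. Jara \cite[Theorem 2.5]{Jar} showed that on the time scale $n^\alpha$ their density follows the equation $\partial_t u=\mc L\phi(u)$, where $\mc L$ generates an $\alpha$-stable process. This is the main theorem of \cite{Jar}. The companion result for the exclusion process is linear and elementary, and we do not return to it.

The central difficulty is the {\em replacement lemma}: in a small macroscopic region, the average jump rate $s$ and the average density $r$ satisfy $s\approx\phi(r)$. In \cite{Jar} it is proved by the entropy method of \cite{GPV,KL}. This requires a bound on entropy production, the one-block and two-blocks estimates, the equivalence of ensembles and a moving particle lemma for long jumps. Later work on related long-range models, such as \cite{SS,CPG}, also relies on block estimates or moving particle lemmas. The method of \cite{MMM} avoids block estimates, but is carried out for diffusive scaling in dimensions one and two, with smooth profiles and linearly growing rates.

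Our aim is to show that long jumps make the replacement lemma easy. Couple the process with a stationary copy of density $a$. Opposite discrepancies annihilate when they meet, and only $O(n^d)$ annihilations can occur in a macroscopic region of space and time. Any two sites of a box of side $\epsilon n$ are joined by a single jump. So if positive and negative discrepancies coexisted in a typical such box, there would be of order $\epsilon^{-\alpha}n^d$ annihilations, which is too many. This forces $(s-\phi(a))(r-a)\geq 0$ up to a small error. Since $a$ is arbitrary, $s\approx\phi(r)$.

The ingredients are classical. Annihilation of discrepancies was used to order coupled configurations by Liggett \cite{Lig} and Andjel \cite{And}. The closest antecedent is the ordering lemma of Rezakhanlou \cite{Rez}, which is adapted to long asymmetric jumps in \cite{SS}. There it is applied on microscopic boxes, together with a one-block estimate. The last step, varying $a$, is Minty's device \cite{Min}. What is new, to our knowledge, is that long jumps give the ordering directly on macroscopic boxes, and that this alone implies the replacement lemma.

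One point in the statement of \cite[Theorem 2.5]{Jar} needs care. Domination of the initial law by an invariant measure, condition {\bf (C)} below, is assumed there only for unbounded rates. The proof uses it for bounded rates as well \cite[Section 5.2]{Jar}. We prove the theorem under {\bf (C)} for all rates. For bounded rates without {\bf (C)}, we prove it when $\alpha>d$ and show that it is false when $\alpha\leq d$. Thus the printed statement is proved for every choice of $g$, $d$ and $\alpha$ for which it is true.

The plan is the following. Section \ref{s1} describes the model and states the results. Section \ref{s2} contains the usual compactness argument, which reduces the theorem to three statements. These are the replacement lemma, proved in Section \ref{s3}, the energy estimate, proved in Section \ref{s4}, and uniqueness, proved in Section \ref{s5}. The last two are deduced from the equation alone. They are variants of Oleinik's argument, also used in \cite{Jar}, and of the method of Brezis and Crandall \cite{BC}; for related results on bounded solutions see \cite{DEJ,GMP}. Appendices \ref{A} and \ref{B} treat bounded rates without {\bf (C)}, and are not used elsewhere.

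\section{The model}
\label{s1}

Fix $d\geq1$, $\alpha\in(0,2)$ and $T>0$. Let $h:\bb R^d\setminus\{0\}\to(0,\infty)$ be continuous, even and homogeneous of degree $-(d+\alpha)$. It is comparable to $|x|^{-d-\alpha}$, where $|\cdot|$ is the supremum norm. Put $p(z)=h(z)$ for $z\in\bb Z^d\setminus\{0\}$ and $p(0)=0$. Let $g:\bb N_0\to[0,\infty)$ satisfy
\[
g(0)=0<g(1),\qquad 0\leq g(k+1)-g(k)\leq\kappa .
\]
The zero-range process has generator
\[
Lf(\xi)=\sum_{x,y\in\bb Z^d}p(y-x)\,g(\xi(x))\,\big[f(\xi-\delta_x+\delta_y)-f(\xi)\big].
\]
The only results about it that we quote are its construction and the standard facts in the next two subsections; see \cite{And} and \cite[Chapter 2]{KL}. We write $\la\cdot,\cdot\ra$ for the integral of a product over $\bb R^d$, and $r^\pm=\max\{\pm r,0\}$. Constants $c,C$ never depend on $n$ or $\epsilon$.

\subsection{Invariant measures}
For every $a\geq0$ there is a unique $\phi(a)\geq 0$ such that the probability law
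\[
q_a(k)\propto\frac{\phi(a)^k}{g(1)\cdots g(k)},\qquad k\in\bb N_0,
\]
has mean $a$. This law has a finite exponential moment and increases stochastically with $a$, and the mean of $g$ under it is $\phi(a)$. The function $\phi$ is smooth, with $\phi(0)=0$ and $0<\phi'\leq\kappa$. The product measure $\nu_a$ with marginals $q_a$ is invariant.

Fix a reference density $\rho>0$, write $H(\cdot|\cdot)$ for relative entropy, and let
\[
\mc H(a)=H(q_a|q_\rho)=\int_\rho^a\log\frac{\phi(r)}{\phi(\rho)}\,dr .
\]
This function is finite and convex on $[0,\infty)$, and $\mc H(\rho)=\mc H'(\rho)=0<\mc H''(\rho)$. Hence
\begin{equation}
\label{eH}
\mc H(a)\geq c\min\{|a-\rho|,(a-\rho)^2\},\qquad \mc H(a)\leq C(B)(a-\rho)^2\ \text{ for }a\leq B.
\end{equation}

\subsection{Attractiveness and the basic coupling}
For two configurations $\xi,\zeta$ write
\[
w(x)=\xi(x)-\zeta(x),\qquad b(x)=g(\xi(x))-g(\zeta(x)).
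\]
Then $|b|\leq\kappa|w|$, and $w(x)$ has the sign of $b(x)$ whenever $b(x)\neq0$. In the {\em basic coupling}, a particle jumps from $x$ to $y$ in both configurations at rate $p(y-x)\min\{g(\xi(x)),g(\zeta(x))\}$, in $\xi$ alone at rate $p(y-x)b(x)^+$, and in $\zeta$ alone at rate $p(y-x)b(x)^-$. We denote its generator by $\bar L$. Each component is a zero-range process, and the order $\xi\leq\zeta$ is preserved. In particular, the dynamics preserves stochastic domination.

\subsection{The hydrodynamic limit}
For $G\in L^1(\bb R^d)$, $x\in\bb Z^d$ and $f:\bb Z^d\to\bb R$, set
\[
G[x]=\int_{x/n+[0,1/n)^d}G(y)\,dy,\qquad
\la f,G\ra_n=\sum_xf(x)G[x]=\int f(\lfloor ny\rfloor)G(y)\,dy .
\]
A sequence of laws $\nu^n$ is {\em associated} to a profile $u_0$ if $\la\xi,G\ra_n\to\la u_0,G\ra$ in $\nu^n$-probability for each $G\in\mc C_c(\bb R^d)$. By uniform continuity of $G$, using $n^{-d}G(x/n)$ in place of $G[x]$, as in \cite{Jar}, gives the same notion. Define
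\begin{align*}
\mc LG(x)&=\frac12\int h(y)\big(G(x+y)+G(x-y)-2G(x)\big)\,dy,\\
\mc E(F,G)&=\frac12\iint h(y-x)\big(F(y)-F(x)\big)\big(G(y)-G(x)\big)\,dx\,dy .
\end{align*}
For $G\in\mc C_c^\infty(\bb R^d)$ we have $|\mc LG(x)|\leq C(1+|x|)^{-d-\alpha}$ and $\int\mc LG=0$.

Consider the Cauchy problem
\begin{equation}
\label{pde}
\partial_tu=\mc L\phi(u),\qquad u(\cdot,0)=u_0 .
\end{equation}
We call a measurable $u:\bb R^d\times[0,T]\to[0,\infty)$ a {\em solution} if $\int_0^T\!\int\mc H(u)\,dx\,dt<\infty$ and
\begin{equation}
\label{weak0}
\int_0^T\big\{\la u_t,\partial_tG_t\ra+\la\phi(u_t),\mc LG_t\ra\big\}\,dt+\la u_0,G_0\ra=0
\end{equation}
for all smooth $G$ with compact support in $\bb R^d\times[0,T)$. It is an {\em energy solution} in the sense of \cite{Jar} if, in addition, $\int_0^T\mc E(\phi(u_t),\phi(u_t))\,dt<\infty$. Test functions of product form show that, for each $G\in\mc C_c^\infty(\bb R^d)$ and almost every $t$, a solution satisfies
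\begin{equation}
\label{weak}
\la u_t-u_0,G\ra=\int_0^t\la\phi(u_s),\mc LG\ra\,ds .
\end{equation}
Conversely, if $u$ is bounded and \eqref{weak} holds for all $t$ and $G$, then \eqref{weak0} follows by applying \eqref{weak} to $\partial_tG_t$ and integrating in $t$.

Let $\xi^n_t=\xi_{tn^\alpha}$ start from $\nu^n$, and let $\nu^n(t)$ be its law. The empirical measure $\pi^n_t(dx)=\xi^n_t(\lfloor nx\rfloor)\,dx$ belongs to the space $\mc M_+$ of Radon measures on $\bb R^d$, with the vague topology. The hypotheses on $\nu^n$ are:
\begin{itemize}
\item[{\bf (H)}] there is $K<\infty$ such that $H(\nu^n|\nu_\rho)\leq Kn^d$ for all $n$;
\item[{\bf (C)}] there is $\rho'>\rho$ such that $\nu_{\rho'}$ stochastically dominates every $\nu^n$.
\end{itemize}

\begin{theorem}
\label{t1}
Let $u_0\geq0$ be bounded and measurable, and let $\{\nu^n\}$ be associated to $u_0$ and satisfy {\bf (H)} and {\bf (C)}. Then \eqref{pde} has exactly one solution $u$, up to null sets. It is an energy solution, and it has a version for which $t\mapsto u_t(x)dx$ is continuous. For every $t\in[0,T]$, the sequence $\{\nu^n(t)\}$ is associated to $u_t$.
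\end{theorem}

The square integrability of $u_0-\rho$, assumed in \cite{Jar}, follows from {\bf (H)} by Lemma \ref{lent} below. The next result settles the remaining case of the statement in \cite{Jar}.

\begin{theorem}
\label{t2}
Suppose that $g$ is bounded.
\begin{itemize}
\item[i)] If $\alpha>d$, Theorem \ref{t1} holds without {\bf (C)}.
\item[ii)] If $\alpha\leq d$, there is a sequence $\{\nu^n\}$ satisfying {\bf (H)} and associated to $\rho+\one_{[0,1]^d}$ for which the last assertion of Theorem \ref{t1} fails.
\end{itemize}
\end{theorem}

\subsection{An entropy estimate}
We use {\bf (H)} only to control the density at spatial infinity. The argument is standard; compare \cite[Chapter 5]{KL} and \cite[Section 4.3]{Jar}.

\begin{lemma}
\label{lent}
Let $\xi^n$ be random configurations whose laws satisfy {\bf (H)}. Suppose that along a subsequence $\xi^n(\lfloor nx\rfloor)dx$ converges in law to $v(x)dx$, where $0\leq v\leq B$ for a constant $B$. Then $\bb E\|v-\rho\|_2^2\leq C(B)K$.
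\end{lemma}

\begin{proof}
Choose $\theta_0,c_0>0$ such that $\sum_kq_\rho(k)e^{\theta(k-\rho)}\leq e^{c_0\theta^2}$ for $|\theta|\leq\theta_0$. For $G$ of compact support with $|G|\leq\theta_0$, put $X(G)=\la\xi^n-\rho,G\ra_n-c_0\|G\|_2^2$. By independence, $e^{n^dX(G)}$ has mean at most $1$ under $\nu_\rho$. The entropy inequality $\int f\,d\mu\leq H(\mu|\nu)+\log\int e^fd\nu$ therefore gives
\begin{equation}
\label{emax}
\bb E\max_{i\leq k}X(G_i)\leq K+n^{-d}\log k .
\end{equation}
Take $G_1=0,G_2,\dots$ continuous and $L^1$-dense among such functions. Letting $n\to\infty$ by Fatou's lemma, and then $k\to\infty$, we get
\[
\bb E\sup_G\big\{\la v-\rho,G\ra-c_0\|G\|_2^2\big\}\leq K .
\]
Choose $G=\gamma(v-\rho)\one_{\{|x|\leq R\}}$ with $\gamma=\min\{\theta_0/(B+\rho),1/(2c_0)\}$, and let $R\to\infty$.
\end{proof}

\section{Convergence of the empirical measure}
\label{s2}

Here we deduce Theorem \ref{t1} from three results whose proofs come afterwards. By {\bf (C)} and attractiveness, $\nu_{\rho'}$ dominates $\nu^n(t)$ for all $t$. In particular,
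\begin{equation}
\label{mom}
\sup_{n,t,x}\bb E\big[\xi^n_t(x)^3\big]<\infty .
\end{equation}

\subsection{An elementary estimate}
Let
\[
\mc L_nG(x)=n^\alpha\sum_zp(z)\big(G(x+z/n)-G(x)\big),\qquad x\in\bb R^d,
\]
so that $(\mc L_nG)[x]=n^\alpha\sum_yp(y-x)(G[y]-G[x])$ for $x\in\bb Z^d$.

\begin{lemma}
\label{lgen}
For $G\in\mc C_c^\infty(\bb R^d)$, $\mc L_nG\to\mc LG$ in $L^1$, and the sums $n^\alpha\sum_zp(z)\|G(\cdot+z/n)-G\|_2^2$ are bounded in $n$.
\end{lemma}

\begin{proof}
Since $p$ is even and $n^\alpha p(z)=n^{-d}h(z/n)$, $\mc L_nG$ is a Riemann sum for the integral defining $\mc LG$. The integrand is a continuous function of $y\neq0$ with values in $L^1$, of norm at most $C|y|^{-d-\alpha}\min\{1,|y|^2\}$. So dominated convergence applies. The second expression is a Riemann sum of a function obeying the same bound.
\end{proof}

\subsection{Tightness}
For $G\in\mc C_c^\infty(\bb R^d)$, Dynkin's formula shows that
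\[
M_t=\pi^n_t(G)-\pi^n_0(G)-\int_0^t\la g(\xi^n_s),\mc L_nG\ra_n\,ds
\]
is a martingale. By \eqref{mom}, Lemma \ref{lgen} and the inequality $\sum_xF[x]^2\leq n^{-d}\|F\|_2^2$,
\[
\bb EM_T^2=\bb E\int_0^Tn^\alpha\sum_{x,y}p(y-x)g(\xi^n_s(x))\big(G[y]-G[x]\big)^2ds\leq Cn^{-d}.
\]
Using Doob's inequality and Lemma \ref{lgen} again, we obtain
\begin{equation}
\label{dyn}
\pi^n_t(G)=\la u_0,G\ra+\int_0^t\la g(\xi^n_s),\mc LG\ra_n\,ds+o(1),
\end{equation}
where the supremum of the error over $t\leq T$ tends to $0$ in probability.

The integrand in \eqref{dyn} has bounded second moment. By Cauchy--Schwarz, so has the $\frac12$-H\"older norm of the integral. Hence $\{\pi^n_\cdot(G)\}$ is tight, with continuous limits. A suitable countable family of maps $\pi\mapsto\pi(G)$ embeds $\mc M_+$ as a closed subset of $\bb R^{\bb N}$. Thus $\{\pi^n_\cdot\}$ is tight in the Skorohod space $\mc D([0,T],\mc M_+)$, with continuous limits.

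Let $\pi_\cdot$ be a limit point. Domination and the law of large numbers for $\nu_{\rho'}$ give $\pi_t\leq\rho'dx$ almost surely for rational $t$, and so for all $t$. Therefore $\pi_t=u_t(x)dx$, with $u$ random, jointly measurable and $0\leq u\leq\rho'$.

\subsection{Identification of limit points}
Fix a smooth, even probability density $\iota$ supported in $\{|x|\leq1\}$, and let $\iota_\epsilon(x)=\epsilon^{-d}\iota(x/\epsilon)$. The local average of $f:\bb Z^d\to\bb R$ at $z\in\bb R^d$ is
\[
f^\epsilon(z)=\la f,\iota_\epsilon(z-\cdot)\ra_n .
\]
For instance, $(\xi^n_t)^\epsilon=\iota_\epsilon*\pi^n_t$.

\begin{theorem}[Replacement Lemma]
\label{trep}
Under {\bf (C)}, for every $R>0$,
\[
\lim_{\epsilon\to0}\limsup_{n\to\infty}\bb E\int_0^T\!\!\int_{|z|\leq R}\big|g(\xi^n_t)^\epsilon(z)-\phi\big((\xi^n_t)^\epsilon(z)\big)\big|\,dz\,dt=0 .
\]
\end{theorem}

Call this expectation $V(n,\epsilon,R)$, and put $J=\one_{\{|z|\leq R\}}\mc LG$. Since $\la f,\iota_\epsilon*J\ra_n=\la f^\epsilon,J\ra$, the integral in \eqref{dyn} differs from $\int_0^t\la\phi(\iota_\epsilon*\pi^n_s),J\ra\,ds$ by at most
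\[
C\|\mc LG-\iota_\epsilon*J\|_1+CV(n,\epsilon,R)
\]
in $L^1(\bb P)$, with $C$ independent of $R$. The new integral is a continuous functional of the path $\pi^n_\cdot$. By Fatou's lemma,
\[
\bb E\Big|\la u_t-u_0,G\ra-\int_0^t\la\phi(\iota_\epsilon*u_s),J\ra\,ds\Big|\leq C\|\mc LG-\iota_\epsilon*J\|_1+C\limsup_{n}V(n,\epsilon,R).
\]
Let $\epsilon\to0$ and then $R\to\infty$. We find that \eqref{weak} holds almost surely for each $t$ and $G$. By continuity and separability, it holds almost surely for all $t$ and $G$ at once.

Relative entropy with respect to an invariant measure does not increase under a Markov kernel, so $\{\nu^n(t)\}$ satisfies {\bf (H)}. Lemma \ref{lent} gives $\bb E\|u_t-\rho\|_2^2\leq C$ for every $t\in[0,T]$. In particular $u_0-\rho\in L^2$, and by \eqref{eH}, $u$ is almost surely a bounded solution of \eqref{pde}. It remains to apply two deterministic facts.

\begin{theorem}[Energy estimate]
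\label{ten}
If $u_0-\rho\in L^2$, every bounded solution of \eqref{pde} satisfies
\[
\int_0^T\mc E(\phi(u_t),\phi(u_t))\,dt\leq\frac\kappa2\|u_0-\rho\|_2^2 .
\]
\end{theorem}

\begin{theorem}[Uniqueness]
\label{tun}
If \eqref{pde} has a bounded solution, then every solution coincides with it almost everywhere.
\end{theorem}

By these theorems, all limit points are concentrated on one continuous path $u_t(x)dx$, where $u$ is the only solution and is an energy solution. So $\pi^n_\cdot$ converges to this path in probability. As the path is continuous, $\pi^n_t\to u_t(x)dx$ in probability for every $t$. This proves Theorem \ref{t1}.

\section{The Replacement Lemma}
\label{s3}

We now prove Theorem \ref{trep}. Fix $R$ and assume $1/n\leq\epsilon\leq1$. We drop $n$, $t$ and $z$ from the notation when possible, and write
\[
\bb M[X]=\bb E\int_0^T\!\!\int_{|z|\leq R}X\,dz\,dt .
\]

\begin{lemma}
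\label{lord}
For every $a\geq0$ there is a constant $C$ such that
\[
\bb M\Big[\big\{(g(\xi)^\epsilon-\phi(a))(\xi^\epsilon-a)\big\}^-\Big]\leq C\big(\epsilon^{\alpha/2}+(\epsilon n)^{-d/2}\big).
\]
\end{lemma}

\begin{proof}
Run the basic coupling, speeded up by $n^\alpha$, from $\nu^n\otimes\nu_a$. The second component $\zeta$ has law $\nu_a$ at all times. Put
\[
A(x,y)=b(x)^+\one\{w(y)<0\}+b(x)^-\one\{w(y)>0\},
\]
and note that $A(x,x)=0$. A discrepancy jumps from $x$ and annihilates an opposite one at $y$ at rate $n^\alpha p(y-x)A(x,y)$.

{\em Counting annihilations.} The number $w(y)^+$ changes in three ways. It falls by one when a positive discrepancy leaves $y$. It rises by one when a positive discrepancy arrives, unless $w(y)<0$. It falls by one when a negative discrepancy arrives and $w(y)>0$. Hence
\begin{equation}
\label{kato}
\bar L\,w(y)^+=\sum_xp(y-x)\big\{b(x)^+-b(y)^+-A(x,y)\big\}.
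\end{equation}
Take $0\leq G\in\mc C_c^\infty(\bb R^d)$ equal to $1$ on $\{|x|\leq R+3\}$. Multiply \eqref{kato} by $G[y]$, sum over $y$, and use Dynkin's formula, \eqref{mom} and Lemma \ref{lgen}:
\begin{equation}
\label{ann}
\bb E\int_0^Tn^\alpha\sum_{x,y}p(y-x)G[y]A(x,y)\,dt
\leq\bb E\la w_0^+,G\ra_n+\bb E\int_0^T\la b_t^+,\mc L_nG\ra_n\,dt\leq C .
\end{equation}

{\em Averaging.} Write $f^\epsilon(z)=\sum_xc_z(x)f(x)$. The weights satisfy
\[
0\leq c_z(x)\leq C(\epsilon n)^{-d},\qquad\sum_xc_z(x)=1,\qquad\int c_z(x)\,dz=n^{-d},
\]
and $c_z(x)=0$ unless $|x/n-z|\leq2\epsilon$. Suppose that $x\neq y$ and that $c_z(x)c_z(y)\neq0$ for some $|z|\leq R$. Then $G[y]=n^{-d}$ and $|y-x|\leq4\epsilon n$, so $p(y-x)\geq c(\epsilon n)^{-d-\alpha}$. This is where the long jumps enter. For such $x,y$,
\[
\int_{|z|\leq R}c_z(x)c_z(y)\,dz\leq C\epsilon^{-d}n^{-2d}\leq C\epsilon^\alpha\,n^\alpha p(y-x)G[y],
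\]
and \eqref{ann} gives
\[
\bb M\Big[\sum_{x,y}c_z(x)c_z(y)A(x,y)\Big]\leq C\epsilon^\alpha .
\]
Now $\{b(x)w(y)\}^-=A(x,y)|w(y)|$. Moreover $\bb E[A(x,y)w(y)^2]\leq C$ by \eqref{mom}, since $A(x,y)\leq\kappa|w(x)|$. By convexity of $r\mapsto r^-$ and Cauchy--Schwarz,
\[
\bb M\big[\{b^\epsilon w^\epsilon\}^-\big]\leq\bb M\Big[\sum_{x,y}c_z(x)c_z(y)A(x,y)|w(y)|\Big]\leq C\epsilon^{\alpha/2}.
\]
Here $b^\epsilon w^\epsilon=(g(\xi)^\epsilon-g(\zeta)^\epsilon)(\xi^\epsilon-\zeta^\epsilon)$. As $\nu_a$ is a product measure, $g(\zeta)^\epsilon$ and $\zeta^\epsilon$ have means $\phi(a)$ and $a$, and variances at most $C(\epsilon n)^{-d}$. By Cauchy--Schwarz, replacing them by their means costs at most $C(\epsilon n)^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trep}]
Let $0<\delta<1$, and let $I$ be the finite set of multiples of $\delta$ in $[0,2+1/\delta]$. We claim that whenever $0\leq s\leq\kappa r$,
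\begin{equation}
\label{minty}
|s-\phi(r)|\leq\kappa\delta(2+r^2)+\frac1\delta\sum_{a\in I}\big\{(s-\phi(a))(r-a)\big\}^- .
\end{equation}
If $r<\delta$ or $r>1/\delta$, this follows from $|s-\phi(r)|\leq\kappa r$. Otherwise, let $\sigma=\pm1$ be the sign of $s-\phi(r)$, and choose $a\in I$ with $\delta\leq\sigma(a-r)\leq2\delta$. Then
\[
|s-\phi(r)|\leq2\kappa\delta+\sigma(s-\phi(a))=2\kappa\delta-\frac{(s-\phi(a))(r-a)}{|r-a|},
\]
which proves the claim.

Apply \eqref{minty} with $s=g(\xi)^\epsilon$ and $r=\xi^\epsilon$. By \eqref{mom} and Lemma \ref{lord},
\[
\limsup_{\epsilon\to0}\limsup_{n\to\infty}\bb M\big[|g(\xi)^\epsilon-\phi(\xi^\epsilon)|\big]\leq C\delta,
\]
with $C$ independent of $\delta$. Let $\delta\to0$.
\end{proof}

\section{The energy estimate}
\label{s4}

Let $\mc X=(L^1+L^2)(\bb R^d\times[0,T])$, the space of functions $f$ for which $\min\{|f|,f^2\}$ is integrable. Its bounded elements are in $L^2$. By \eqref{eH}, $u-\rho$ and $\phi(u)-\phi(\rho)$ belong to $\mc X$ for every solution $u$.

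A hat denotes the unitary Fourier transform in $x$. For $f\in\mc X$, the function $\int_0^T|\hat f_t|\,dt$ lies in $L^\infty+L^2$, and so is finite almost everywhere. For $G\in\mc C_c^\infty(\bb R^d)$ we have $\widehat{\mc LG}=-m\hat G$, where
\[
m(\theta)=\int h(y)\big(1-\cos(\theta\cdot y)\big)\,dy
\]
is comparable to $|\theta|^\alpha$.

\begin{lemma}
\label{lfou}
Let $v,\psi\in\mc X$ and $v_0\in L^2(\bb R^d)$. Suppose that $\la v_t-v_0,G\ra=\int_0^t\la\psi_s,\mc LG\ra\,ds$ for each $G\in\mc C_c^\infty(\bb R^d)$ and almost every $t$. Then, almost everywhere,
\begin{equation}
\label{fou}
\hat v_t=\hat v_0-m\int_0^t\hat\psi_s\,ds,\qquad
2m\int_0^T\Re\big(\hat v_t\overline{\hat\psi_t}\big)\,dt\leq|\hat v_0|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Taking translates of $\iota$ for $G$, we get $\iota*(v_t-v_0)=(\mc L\iota)*\int_0^t\psi_s\,ds$ almost everywhere. Take Fourier transforms and divide by $\hat\iota$, which is analytic and hence nonzero almost everywhere. This gives the identity. For fixed $\theta$, its right-hand side $Y(t)$ is absolutely continuous with $Y'=-m\hat\psi_t$. So the left-hand side of the inequality equals $|Y(0)|^2-|Y(T)|^2$.
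\end{proof}

\begin{proof}[Proof of Theorem \ref{ten}]
The lemma applies to $v=u-\rho$ and $\psi=\phi(u)-\phi(\rho)$, which are in $L^2$. Define $m_\delta$ and $\mc E_\delta$ like $m$ and $\mc E$, with $h(y)\one\{|y|>\delta\}$ in place of $h(y)$. Multiply the inequality in \eqref{fou} by $m_\delta/m\in[0,1]$ and integrate in $\theta$. Since $m_\delta$ is bounded, Plancherel's theorem gives
\[
2\int_0^T\mc E_\delta(v_t,\psi_t)\,dt\leq\|u_0-\rho\|_2^2 .
\]
As $0\leq\phi'\leq\kappa$, we have $\mc E_\delta(\psi_t,\psi_t)\leq\kappa\,\mc E_\delta(v_t,\psi_t)$. Let $\delta\to0$ and use monotone convergence.
\end{proof}

\section{Uniqueness for the hydrodynamic equation}
\label{s5}

\begin{proof}[Proof of Theorem \ref{tun}]
Let $u$ be a bounded solution and $u'$ any solution. Apply Lemma \ref{lfou} to $v=u'-u$ and $\psi=\phi(u')-\phi(u)$, with $v_0=0$. Here we write $f^\epsilon=\iota_\epsilon*f$ for convolution in $x$. Multiplying the inequality in \eqref{fou} by $|\hat\iota_\epsilon|^2/m$ and integrating in $\theta$, we get
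\[
\int_0^T\la v^\epsilon_t,\psi^\epsilon_t\ra\,dt\leq0 .
\]
Fubini's theorem applies because $\int_0^T|\hat v_t\hat\psi_t|\,dt\leq m(\int_0^T|\hat\psi_t|\,dt)^2$ and $\hat\iota_\epsilon$ decays rapidly. Consequently, with integrals over $\bb R^d\times[0,T]$,
\begin{equation}
\label{cross}
\iint(v^\epsilon\psi^\epsilon)^+\leq\iint(v^\epsilon\psi^\epsilon)^-\leq\iint\big\{(v^+)^\epsilon(\psi^-)^\epsilon+(v^-)^\epsilon(\psi^+)^\epsilon\big\}.
\end{equation}
Since $u'\geq0$ and $u$ is bounded, $v^-$ and $\psi^-$ are bounded, and so lie in $L^2\cap L^\infty$. For $f\in\mc X$ and $k\in L^2\cap L^\infty$ we have $\iint f^\epsilon k^\epsilon=\iint(f^\epsilon)^\epsilon k\to\iint fk$ as $\epsilon\to0$. The right-hand side of \eqref{cross} therefore tends to $\iint(v^+\psi^-+v^-\psi^+)$. This is zero, because $v$ and $\psi$ have the same sign. By Fatou's lemma, the nonnegative function $v\psi$ has integral zero. As $\phi$ is strictly increasing, $v=0$ almost everywhere.
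\end{proof}

\appendix

\section{Condition {\bf (C)} in the case $\alpha>d$}
\label{A}

We prove Theorem \ref{t2} i). Here $d=1$, $1<\alpha<2$ and $g$ is bounded. By Lemma \ref{lent}, $u_0-\rho\in L^2$. Let $\zeta_0$ be independent of $\xi_0\sim\nu^n$, with independent coordinates of laws $q_{a(x)}$, where $a(x)=n\,u_0[x]$. These laws are associated to $u_0$ and satisfy {\bf (C)}. They also satisfy {\bf (H)}, since $\sum_x\mc H(a(x))\leq n\int\mc H(u_0)$. So Theorem \ref{t1} applies to the process $\zeta$ and provides the solution $u$.

Fix an integer $R\geq1$. Let $\eta_0$ equal $\xi_0$ on $[-Rn,Rn)$ and $\zeta_0$ elsewhere. We compare $\eta$ first with $\zeta$ and then with $\xi$. All processes are speeded up by $n^\alpha$, and $G\in\mc C_c^\infty(\bb R)$ and $t\leq T$ are fixed.

\smallskip
{\em Comparison of $\eta$ and $\zeta$.} We use a negative Sobolev norm, in the spirit of \cite{CY,Jar2}. In the basic coupling, $w=\eta-\zeta$ has finite support, and $n^{-1}\sum|w(x)|$ never exceeds its initial value $N$. For $|\theta|\leq\pi n$ put
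\[
\tilde w(\theta)=\frac1n\sum_xw(x)e^{i\theta x/n},\qquad m_n(\theta)=n^\alpha\sum_zp(z)\big(1-\cos(\theta z/n)\big).
\]
Splitting the last sum at $|z|=\pi n/|\theta|$ shows that $c|\theta|^\alpha\leq m_n(\theta)\leq C|\theta|^\alpha$. At rate $n^\alpha p(y-x)b(x)^\pm$, $\tilde w$ changes by $\pm(e^{i\theta y/n}-e^{i\theta x/n})/n$. Hence
\[
n^\alpha\bar L|\tilde w|^2=-2m_nS,\qquad S=\Re\big(\tilde b\,\overline{\tilde w}\big)-\frac1{n^2}\sum_x|b(x)| .
\]
We have $|S|\leq2\kappa N^2$, since $nN$ is an integer. With integrals over $[-\pi n,\pi n]$, Parseval's identity gives
\[
\int S\,d\theta=\frac{2\pi}n\sum_x\big(b(x)w(x)-|b(x)|\big)\geq0 .
\]
For $0<\lambda\leq1$ let $Q_\lambda=\int|\tilde w|^2(\lambda+m_n)^{-1}d\theta$. Because $\alpha>1$,
\[
n^\alpha\bar LQ_\lambda=-2\int S\,d\theta+2\int\frac{\lambda S}{\lambda+m_n}\,d\theta\leq CN^2\lambda^{1/\alpha}.
\]

Both $\xi_0$ and $\zeta_0$ are associated to $u_0$. So the event $E=\{N\leq4R\|u_0\|_\infty+1\}$ has probability tending to $1$, and $\tilde w_0(\theta)\to0$ in probability for each $\theta$. By dominated convergence, $\bb E[Q_\lambda(0);E]\to0$. On $E$, for fixed $n$, both $Q_\lambda$ and the jump rate of $w$ are bounded. Dynkin's formula and $Q_1\leq Q_\lambda$ then give
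\[
\limsup_{n\to\infty}\bb E[Q_1(t);E]\leq C(R)\lambda^{1/\alpha}.
\]
As $\lambda$ is arbitrary, $Q_1(t)\to0$ in probability. Two summations by parts give $|\sum_xG[x]e^{i\theta x/n}|\leq C(1+\theta^2)^{-1}$. Hence $\la w,G\ra_n^2\leq CQ_1$, by Parseval and Cauchy--Schwarz. Thus, for every $R$,
\begin{equation}
\label{eta}
\la\eta_t,G\ra_n\to\la u_t,G\ra\quad\text{in probability.}
\end{equation}

\smallskip
{\em Comparison of $\xi$ and $\eta$.} Now let $w=\xi-\eta$ in the basic coupling, and let $\omega(x)=(1+x^2)^{-1}$. Then $\mc L_n\omega\leq C\omega$. For the terms with $|z|\leq n$ this follows from symmetry and Taylor's formula. The other terms contribute at most $C\,\omega*\omega\leq C\omega$, because $h(y)\leq C\omega(y)$ for $|y|\geq1$.

By \eqref{kato} and its analogue for $w^-$, we have $\bar L|w(y)|\leq\sum_xp(y-x)(|b(x)|-|b(y)|)$. Since $b$ is bounded and $|b|\leq\kappa|w|$, Gronwall's lemma yields
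\[
\bb E\la|w_t|,\omega\ra_n\leq C\,\bb E\la|w_0|,\omega\ra_n\leq C\,\bb E\la\xi_0+\zeta_0,\omega\one_{\{|x|\geq R\}}\ra_n\leq C/R,
\]
with $C$ independent of $R$. For $\xi_0$, the last bound is \eqref{emax} with $k=1$, applied to $\theta_0R\,\omega\one_{\{R\leq|x|\leq R'\}}$, followed by $R'\to\infty$. So $\bb E|\la\xi_t-\eta_t,G\ra_n|\leq C/R$ for all $n$. Together with \eqref{eta}, this shows that $\{\nu^n(t)\}$ is associated to $u_t$. \qed

\section{Condition {\bf (C)} in the case $\alpha\leq d$}
\label{B}

We prove Theorem \ref{t2} ii). When $g$ is bounded, {\bf (H)} allows a macroscopic mass to be stored in a few tall piles. We show that these piles do not spread on the time scale $n^\alpha$.

\smallskip
{\em A test function.} For every $\delta>0$ there is a smooth $\chi:\bb R^d\to[0,1]$, equal to $1$ near $0$ and supported in $\{|x|\leq\delta\}$, with $\|\mc L\chi\|_1\leq\delta$. To see this, take an even $\chi_0$ with all these properties but the last. Put $\chi_s(x)=\chi_0(e^sx)$, so that $\mc L\chi_s(x)=e^{\alpha s}(\mc L\chi_0)(e^sx)$. If $\alpha<d$, take $\chi=\chi_s$ with $s$ large. If $\alpha=d=1$, take $\chi=\ell^{-1}\int_0^\ell\chi_s\,ds$. Then
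\[
\mc L\chi(x)=\frac{F(e^\ell x)-F(x)}{\ell x},\qquad F(x)=\int_0^x\mc L\chi_0(y)\,dy .
\]
The function $\mc L\chi_0$ is even, has integral zero and is $O((1+|x|)^{-2})$. So $|F(x)|\leq C\min\{|x|,|x|^{-1}\}$. Hence $\|\mc L\chi\|_1\leq2\ell^{-1}\int|F(x)/x|\,dx\leq\delta$ for large $\ell$.

\smallskip
{\em The initial laws.} Divide $U=[0,1]^d$ into $j^d$ equal cubes with centers $x_i$. Let $\zeta_0\sim\nu_\rho$, and obtain $\xi_0$ by adding $\lfloor(n/j)^d\rfloor$ particles at each site $\lfloor nx_i\rfloor$. Since $q_\rho(k)/q_\rho(k+1)\leq\|g\|_\infty/\phi(\rho)$, the law of $\xi_0$ has density at most $(\|g\|_\infty/\phi(\rho))^{n^d}$ with respect to $\nu_\rho$. So {\bf (H)} holds with $K$ independent of $j$.

In the basic coupling, $w=\xi-\zeta$ stays nonnegative. Its mass $n^{-d}\sum_xw(x)$ is conserved and tends to $1$ as $n\to\infty$. For $\delta<1/(2j)$, the function $G=\sum_i\chi(\cdot-x_i)$ satisfies $G\leq\one_U$. Therefore, for $t\leq T$,
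\[
\bb E\la w_t,\one_U\ra_n\geq\bb E\la w_t,G\ra_n\geq\la w_0,G\ra_n-T\|g\|_\infty\|\mc L_nG\|_1 .
\]
By Lemma \ref{lgen}, the limit of the right-hand side is at least $1-T\|g\|_\infty j^d\delta$. As $\delta$ is arbitrary, for fixed $j$ the expected mass of $w_t$ outside $U$ tends to $0$, uniformly in $t\leq T$. The same then holds if $j=j_n\to\infty$ slowly enough, with $j_n=o(n)$. With this choice, the laws $\nu^n$ of $\xi_0$ are associated to $u_0=\rho+\one_U$.

\smallskip
{\em Conclusion.} Suppose that $\{\nu^n(t)\}$ were associated to $u_t$ for all $t\leq T$, with $u$ a solution of \eqref{pde}. Since $\zeta$ is stationary, we would have $u_t\geq\rho$, $u_t=\rho$ outside $U$, and $\int(u_t-\rho)=1$. Take a nonzero $0\leq G\in\mc C_c^\infty(\bb R^d)$ whose support is disjoint from $U$. Then $\mc LG>0$ on $U$, and for almost every $t>0$, \eqref{weak} gives the contradiction
\[
0=\la u_t-u_0,G\ra=\int_0^t\la\phi(u_s)-\phi(\rho),\mc LG\ra\,ds>0 .
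\]
This completes the proof of Theorem \ref{t2}. \qed

\end{document}
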